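\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Fil}{\mathrm{Fil}}
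\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\LeD}{\mathrm{Le}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Bound}{\mathrm{Bound}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\grFrob}{\mathrm{grFrob}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Eul}{\mathrm{Eul}}

\title[Canonical forms of matroid polytopes and positroids]{Canonical forms of matroid polytopes, positroids,\\ and the geometry of the algebras $R_{n,a,b}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The canonical forms of the matroids of rank $k$ on $[n]$ are rational functions of $n$ variables, and they span a copy of the valuative group of matroids. We filter this group by order of vanishing at a point. At every point outside an explicit hyperplane arrangement, the dimension of the $d$-th graded piece is the number of positroid varieties of codimension $d$ in $\Gr(k,n)$. For loopless matroids at the origin, the lowest Taylor terms are exactly the harmonic polynomials of Zhu's algebra $R_{n,k,n-k+1}$. This gives a canonical filtration on the homology of the permutohedral variety whose graded Frobenius characteristic is $\rev_q\,\omega(\Theta_{e_{k-1}}\Theta_{e_{n-k}}\nabla e_1)|_{t=0}$. We also solve a problem of Zhu: the rational Chow ring of the space of coloop-free line configurations has a basis of explicit algebraic cycles, one for each positroid stratum and of the same codimension. Finally, we join the cohomology ring of the juggling variety to $R_{n,k+1,n-k+1}$ by two flat families.
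\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $[n]=\{1,\dots,n\}$ and $\QQ[\xxx_n]=\QQ[x_1,\dots,x_n]$. For $S\subseteq[n]$, let $e_b(S)$ be the $b$-th elementary symmetric polynomial in the variables indexed by $S$. This paper compares the following two constructions.

\begin{definition}[Zhu \cite{Zhu}]
Let $R_{n,a,b}\coloneqq\QQ[\xxx_n]/I_{n,a,b}$, where
\[I_{n,a,b}\coloneqq\langle x_i^a,\ e_b([n]\setminus\{i\})\,:\,i\in[n]\rangle.\]
\end{definition}

\begin{definition}\label{def:Omega}
For $\sss=(s_1,\dots,s_n)$ and $K\subseteq[n]$, put $s(K)\coloneqq\sum_{i\in K}s_i$. For $\sigma\in\symm_n$, put $\sigma[j]\coloneqq\{\sigma(1),\dots,\sigma(j)\}$. The \emph{canonical form} of a matroid $M$ on $[n]$ is the rational function
\[\Omega_M(\sss)\coloneqq\sum_{\sigma\in\symm_n}\ \prod_{j=1}^n\frac{1}{\rk_M(\sigma[j])+s(\sigma[j])}.\]
\end{definition}

Zhu discovered that for $a+b-n\in\{0,1,2\}$ the algebras $R_{n,a,b}$ count positroid varieties by codimension and carry the same characters as the homology of certain toric varieties. For $a+b-n=1$ they also realize a Theta operator expression. His proofs compare characters through recursions and do not produce maps between these objects. He asks for geometric explanations in \cite[Section~9]{Zhu}. We show that the canonical forms provide one. Along the way we obtain a relation between arbitrary matroids and positroids whose statement does not involve $R_{n,a,b}$.

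\subsection{Main results about matroid polytopes and positroids}

The \emph{valuative group} $\Val_{n,k}$ is the $\QQ$-span of the indicator functions of the base polytopes $P_M\subset\RR^n$ of the matroids of rank $k$ on $[n]$. Its dual is the space of valuative functions on these matroids \cite{DF,EHL}. Let $\Val^\circ_{n,k}$ be the subspace spanned by the loopless matroids.

The function $\Omega_M$ is the dual volume, or canonical form in the sense of \cite{ABL}, of the polyhedron $P_M+\RR^n_{\le0}$, evaluated at $-\sss$. Up to the factor with $j=n$ and a shift of variables, it is given by Panzer's formula for the Hepp bound \cite{Panzer}. The assignment $M\mapsto\Omega_M$ extends to an injective linear map $\gamma\mapsto\Omega_\gamma$ on $\Val_{n,k}$ (Lemma~\ref{lem:laplace}).

Call $\sss\in\QQ^n$ \emph{regular} if $s(K)\notin\{0,-1,\dots,-k\}$ for every nonempty $K\subseteq[n]$. For example, all points with positive coordinates are regular. No $\Omega_M$ has a pole at a regular point, so we may define
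\[\Fil^d_\sss\Val_{n,k}\coloneqq\{\gamma:\Omega_\gamma\text{ vanishes to order at least $d$ at }\sss\},\qquad \gr^d_\sss\coloneqq\Fil^d_\sss/\Fil^{d+1}_\sss.\]
The same definition applies to $\Val^\circ_{n,k}$ at $\sss=0$. The positroid varieties $\Pi_f\subseteq\Gr(k,n)$ are indexed by bounded affine permutations $f\in\Bound(k,n)$, and $\Pi_f$ has codimension $\ell(f)$ \cite{Postnikov,KLS}.

\begin{theorem}\label{main:positroid}
Let $1\le k\le n$. For every regular $\sss$,
\[\sum_{d\ge0}q^d\dim\gr^d_\sss\Val_{n,k}=\sum_{f\in\Bound(k,n)}q^{\ell(f)}.\]
\end{theorem}

In other words, modulo the coefficients of lower order, the Taylor coefficients of order $d$ of $\Omega_M$ supply one new valuative function for each positroid of codimension $d$. At $q=1$ the theorem reduces to an equality between two known counts, those of nested matroids and of positroids \cite{DF,Hampe,Postnikov,Williams}. To our knowledge the graded statement is new. It does not come from the positroid polytopes themselves, which are already linearly dependent in $\Val_{4,2}$.

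\subsection{Main results related to Theta operators and Eulerian quasisymmetric functions}

At the origin we can identify the lowest Taylor terms exactly. For a homogeneous ideal $I\subseteq\QQ[\xxx_n]$, let $I^\perp$ be its \emph{harmonic space}. This is the space of polynomials in $\sss$ killed by $g(\partial/\partial s_1,\dots,\partial/\partial s_n)$ for all $g\in I$.

\begin{theorem}\label{main:harmonic}
Let $1\le k\le n$. Sending $\gamma$ to the lowest homogeneous Taylor term of $\Omega_\gamma$ at the origin induces an isomorphism of graded $\symm_n$-modules
\[\gr_0\Val^\circ_{n,k}\xrightarrow{\ \sim\ }I_{n,k,n-k+1}^\perp=(R_{n,k,n-k+1})^*.\]
\end{theorem}

Bergman fans identify $\Val^\circ_{n,k}$ with the homology group $H_{2k-2}$ of the permutohedral variety (Hampe \cite{Hampe}). Augmented Bergman fans identify $\Val_{n,k}$ with $H_{2k}$ of the stellahedral variety (Eur, Huh and Larson \cite[Theorem~1.5]{EHL}). The Frobenius characteristics of these groups are the Eulerian quasisymmetric functions $Q_{n,k-1}$ and $\widetilde Q_{n,k}$ of Shareshian and Wachs \cite{SW10,SW20}. Our filtrations therefore explain Zhu's identities $\Frob(R_{n,k,n-k+1})=Q_{n,k-1}$ and $\Frob(R_{n,k+1,n-k+1})=\widetilde Q_{n,k}$. Combined with his graded formula, they give the Theta operators of \cite{DIV} a meaning in toric geometry. Below, $\rev_q$ reverses the sequence of $q$-coefficients.

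\begin{corollary}\label{main:theta}
\leavevmode
\begin{enumerate}
\item For $1\le k\le n$, the rational homology group $H_{2k-2}$ of the permutohedral variety has a canonical $\symm_n$-stable filtration whose associated graded module is $(R_{n,k,n-k+1})^*$. Its graded Frobenius characteristic is
\[\rev_q\Big(\omega\big((\Theta_{e_{k-1}}\Theta_{e_{n-k}}\nabla e_1)|_{t=0}\big)\Big).\]
\item For $2\le k\le n$, each regular point $(s,\dots,s)$ gives an $\symm_n$-stable filtration on the rational homology group $H_{2k}$ of the stellahedral variety. The associated graded module is isomorphic to $R_{n,k+1,n-k+1}$.
\end{enumerate}
\end{corollary}

\subsection{Main results about the Chow ring}

For $1\le k<n$, let $U_{n,k}\subseteq(\PP^{k-1})^n$ consist of the tuples of lines $(\ell_1,\dots,\ell_n)$ of which any $n-1$ span $\CC^k$. Zhu proved that
\begin{equation}\label{eq:zhu-chow}
CH^*_\QQ(U_{n,k})\cong R_{n,k,n-k},\qquad c_1(\mathcal L_i)\mapsto x_i,
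\end{equation}
where $\mathcal L_i$ is the $i$-th tautological line bundle \cite[Theorem~1.13]{Zhu}. He deduced from his character formula that the Hilbert series of this ring counts the positroid strata of $U_{n,k}$ by codimension. The classes of the closed strata are usually linearly dependent, and \cite[Problem~9.1]{Zhu} asks for a geometric proof of the count.

The strata are indexed by the Le-diagrams $D$ with no zero row and no zero column (Subsection~\ref{subsec:le}). For such a diagram, with row set $B\subseteq[n]$, let $\Gamma_D$ be the closure in $U_{n,k}$ of the set of configurations satisfying
\[\sum_{i\in B}\ell_i=\CC^k\qquad\text{and}\qquad\ell_j\subseteq\sum_{i\,:\,D(i,j)=1}\ell_i\quad\text{for all }j\notin B.\]

\begin{theorem}\label{main:chow}
Each $\Gamma_D$ is irreducible and has the same codimension as the positroid stratum indexed by $D$. The classes $[\Gamma_D]$ form a basis of $CH^*_\QQ(U_{n,k})$.
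\end{theorem}

The proof uses \eqref{eq:zhu-chow} but none of the character formulas of \cite{Zhu}.

\subsection{Main results about the juggling variety}

Let $\mathrm{pr}_i$ be the coordinate projection of $\CC^n$ that kills the $i$-th basis vector. The \emph{juggling variety} is
\[X(k,n)\coloneqq\{(V_i)_{i\in\ZZ/n}\in\Gr(k,n)^n:\mathrm{pr}_iV_i\subseteq V_{i+1}\text{ for all }i\}.\]
Feigin, Lanini and P\"utz \cite{FLP} paved it by affine cells, with one cell of dimension $\ell(f)$ for each $f\in\Bound(k,n)$. So $H^*(X(k,n);\QQ)$, with degrees halved, has the same Hilbert series as $R_{n,k+1,n-k+1}$ when $k\ge2$. The cohomology ring has no evident $\symm_n$-action. It acquires one after a flat deformation.

\begin{theorem}\label{main:juggling}
Let $2\le k<n$. There is a graded $\symm_n$-algebra $A$ with the following properties.
\begin{enumerate}
\item $H^*(X(k,n);\QQ)$ and $A$ are fibres of a flat family of graded algebras over the affine line.
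\item $A$ and $R_{n,k+1,n-k+1}$ are fibres of a flat family of graded $\symm_n$-algebras over an open subset of the affine line.
\end{enumerate}
\end{theorem}

\subsection{Outline}

Section~\ref{sec:background} collects the results that we quote. In Section~\ref{sec:span} we place Zhu's three algebras in one family of quotients of the equivariant cohomology of the Grassmannian. We show that these quotients are spanned by classes indexed by Le-diagrams. In Section~\ref{sec:forms} we integrate by parts to embed the graded valuative group in their duals. The two bounds meet, which proves Theorems~\ref{main:positroid} and~\ref{main:harmonic}. Section~\ref{sec:basis} extends the basis to the whole family. Sections~\ref{sec:chow} and~\ref{sec:juggling} prove Theorems~\ref{main:chow} and~\ref{main:juggling}, and Section~\ref{sec:future} lists open problems.

Several ingredients come from earlier work. Spaces of lowest Taylor terms are the least spaces of de Boor and Ron \cite{dBR}. The relations in Lemma~\ref{lem:local} are modelled on those of Solomon--Terao algebras \cite{AMMN}, and its induction follows the usual corner recursion for Le-diagrams \cite{Postnikov,Williams}. The piecewise polynomials $g_M$ of Section~\ref{sec:forms} are, up to conventions, the equivariant tautological classes of Berget, Eur, Spink and Tseng \cite{BEST}. The boundary condition in Lemma~\ref{lem:parts} is of the kind used for the Bose gas \cite{LL}. The twist in Section~\ref{sec:juggling} imitates the Frobenius twist in the Chow rings computed by Brokemper \cite{Brokemper}.

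\section{Background}\label{sec:background}

\subsection{Le-diagrams and positroids}\label{subsec:le}

Let $E$ be a finite totally ordered set and let $B\subseteq E$. The elements of $B$ are called \emph{rows}, the other elements are called \emph{columns}, and both are called \emph{lines}. The set of \emph{boxes} is
\[\lambda(B)\coloneqq\{(i,j)\in B\times(E\setminus B):i<j\}.\]
We draw the rows in increasing order from top to bottom and the columns in decreasing order from left to right. The boxes then form a Young diagram, in which some lines may be empty.

A \emph{Le-diagram} with row set $B$ is a filling $D$ of the boxes with $0$'s and $1$'s such that no $0$ has both a $1$ above it in its column and a $1$ to its left in its row. A line is \emph{zero} if it contains no $1$. Inserting or deleting a zero line preserves the Le condition. Put
\[\wt(D)\coloneqq\prod_{D(i,j)=0}(x_j-x_i).\]

Let $\LeD_{n,k}$ be the set of Le-diagrams with $E=[n]$ and $|B|=k$; the row set is part of the data. Let $\codim D$ be $k(n-k)$ minus the number of $1$'s in $D$. For $S,S'\subseteq[n]$, let $\LeD^{S,S'}_{n,k}$ consist of the diagrams with no zero column in $S$ and no zero row in $S'$.

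By \cite{Postnikov,KLS}, there is a bijection $\LeD_{n,k}\to\Bound(k,n)$ that takes $\codim D$ to $\ell(f)$. It takes zero columns to loops of the positroid and zero rows to coloops. For $k\ge1$, the diagrams with no zero column are counted by the Eulerian number $\Eul(n,k-1)$, the number of permutations of $[n]$ with $k-1$ descents \cite{Postnikov,Williams}.

\subsection{Matroids and valuations}\label{subsec:matroids}

For a matroid $M$ on $[n]$ and $\sigma\in\symm_n$, the \emph{greedy basis} $B_\sigma(M)$ consists of those $\sigma(j)$ for which $\rk_M\sigma[j]>\rk_M\sigma[j-1]$. A matroid is \emph{nested}, or Schubert, if its cyclic flats form a chain. We use the following facts.
\begin{enumerate}[label=(V\arabic*)]
\item\label{V1} A combination $\sum c_MM$ is zero in $\Val_{n,k}$ if and only if $\sum_{M:\,B_\sigma(M)=B}c_M=0$ for all $\sigma$ and $B$. This restates the theorem of Derksen and Fink that the valuative functions are spanned by the indicators of the events ``a given chain of sets has given ranks'' \cite[Section~5]{DF}.
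\item\label{V2} The nested matroids form a basis of $\Val_{n,k}$ \cite[Section~5]{DF}.
\item\label{V3} There are $\Eul(n,k-1)$ loopless nested matroids of rank $k\ge1$ on $[n]$ \cite{Hampe}.
\end{enumerate}
A nested matroid is a loopless nested matroid together with a set of loops. Likewise, a Le-diagram is a diagram with no zero column together with a set of zero columns. Hence for $k\ge1$,
\begin{equation}\label{eq:count}
\dim\Val_{n,k}=|\LeD_{n,k}|,\qquad\dim\Val^\circ_{n,k}\ge|\LeD_{n,k}^{[n],\varnothing}|.
\end{equation}

\subsection{Equivariant cohomology of the Grassmannian}\label{subsec:grass}

See \cite{AF} for this material. Let $T=(\CC^\times)^n$, and let $H=H_{[n],k}$ be the rational $T$-equivariant Chow ring of $\Gr(k,n)$. It agrees with the equivariant cohomology ring. Restriction to fixed points embeds $H$ in $\prod_{|B|=k}\QQ[\xxx_n]$, and we write $g|_B$ for the components of $g\in H$. Define $Z(u),W(u)\in H[u]$ by
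\[Z(u)|_B=\prod_{i\in B}(u-x_i),\qquad W(u)|_B=\prod_{j\notin B}(u-x_j).\]
As a $\QQ[\xxx_n]$-algebra, $H$ is generated by the coefficients of these two monic polynomials, subject only to
\begin{equation}\label{eq:ZW}
Z(u)W(u)=\prod_{i=1}^n(u-x_i).
\end{equation}
The coefficients of either polynomial alone generate $H$. We write $z_1,\dots,z_k$ and $w_1,\dots,w_{n-k}$ for the formal roots of $Z$ and $W$. A polynomial $G(x,z)$ symmetric in $z$ then defines an element of $H$, and so does a polynomial $G(x,w)$ symmetric in $w$. Put
\[L_i\coloneqq Z(x_i),\qquad C_i\coloneqq W(x_i).\]
Up to sign, these are the classes of the loci where $i$ is a loop and a coloop. We have $L_i|_B=0$ for $i\in B$ and $C_i|_B=0$ for $i\notin B$.

Write $B'\ge B$ if $|B'\cap[m]|\le|B\cap[m]|$ for all $m$. The Schubert cell of $B$ consists of the row spans of reduced echelon matrices with pivot set $B$. Its coordinates are indexed by the boxes $(i,j)\in\lambda(B)$ and have weights $x_j-x_i$. The classes $\chi_B$ of the closures of these cells form a $\QQ[\xxx_n]$-basis of $H$, and
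\begin{equation}\label{eq:triangular}
\chi_B|_{B'}=0\ \text{ unless }B'\ge B,\qquad\chi_B|_B=\nu_B\coloneqq\prod_{i\in B,\ j\notin B,\ j<i}(x_j-x_i).
\end{equation}
We use the same notation for other totally ordered ground sets.

\section{A family of algebras spanned by Le-diagrams}\label{sec:span}

\begin{definition}
For $(c,\sss)\in\QQ\times\QQ^n$ and $r\ge1$, put
\[\pi_r\coloneqq c\sum_{a=1}^kz_a^r+\sum_{i=1}^ns_ix_i^r\in H.\]
For $S,S'\subseteq[n]$, define the graded algebra
\[A^{S,S'}_{n,k}(c,\sss)\coloneqq H\big/\big\langle\pi_r\ (r\ge1),\ \ x_iL_i,\,x_iC_i\ (i\in[n]),\ \ L_i\ (i\in S),\ \ C_i\ (i\in S')\big\rangle.\]
Call $(c,\sss)$ \emph{admissible} if $cj+s(K)\ne0$ for all $1\le j\le k$ and all nonempty $K\subseteq[n]$.
\end{definition}

The parameters $(1,0)$ and $(0,\one)$ are admissible, where $\one=(1,\dots,1)$. So is $(1,\sss)$ for every regular $\sss$.

\begin{lemma}\label{lem:identify}
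At $(c,\sss)=(1,0)$ we have
\begin{align*}
A^{[n],[n]}_{n,k}&=R_{n,k,n-k}&&(1\le k<n),\\
A^{[n],\varnothing}_{n,k}&=R_{n,k,n-k+1}&&(1\le k\le n),\\
A^{\varnothing,\varnothing}_{n,k}&=R_{n,k+1,n-k+1}&&(2\le k\le n).
\end{align*}
\end{lemma}
\begin{proof}
The relations $\pi_r=0$ say that $Z(u)=u^k$. By \eqref{eq:ZW},
\[H/\langle\pi_r:r\ge1\rangle=\QQ[\xxx_n]/\langle e_r([n]):r>n-k\rangle.\]
In this ring $L_i=x_i^k$ and
\[C_i=\sum_{j=0}^{n-k}(-1)^je_j([n])x_i^{n-k-j}=(-1)^{n-k}e_{n-k}([n]\setminus\{i\}).\]
Also $x_ie_{n-k}([n]\setminus\{i\})=e_{n-k+1}([n])-e_{n-k+1}([n]\setminus\{i\})$. It remains to recall that for $0<b<n$, the ideal $I_{n,a,b}$ contains $e_r([n])$ for all $r\ge b$ \cite[Lemma~2.3]{Zhu}. The one case with $b=n$ is $k=1$ in the second line, where both sides equal $\QQ$.
\end{proof}

We first work on a single Schubert cell. The induction merges variables, so we must allow arbitrary weights.

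\begin{lemma}\label{lem:local}
Let $E$ be a finite totally ordered set and let $B,F\subseteq E$. Let $(m_v)_{v\in E}$ be rational numbers such that $\sum_{v\in K}m_v\ne0$ whenever $K\subseteq E$ contains both a row and a column. For a line $v$, let $N_v$ be the product of $x_j-x_i$ over the boxes $(i,j)$ of that line. Then
\[\cA\coloneqq\QQ[x_v:v\in E]\Big/\Big\langle\sum_{v\in E}m_vx_v^r\ (r\ge1),\ \ x_vN_v\ (v\in E),\ \ N_v\ (v\in F)\Big\rangle\]
is spanned by the polynomials $\wt(D)$, where $D$ runs over the Le-diagrams with row set $B$ and no zero line in $F$.
\end{lemma}
\begin{proof}
We use induction on $|E|+|\lambda(B)|+|E\setminus F|$. The case $E=\varnothing$ is trivial. The hypothesis on the weights is preserved when we reorder $E$ or delete a line. It is also preserved when we take a row and a column, add the weight of one to the other, and delete the first. Note that deleting a line $v$ removes from $N_{v'}$ only the factor of the box shared by $v$ and $v'$, if there is one.

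\smallskip
\noindent\emph{Case 1: there is a line $v\notin F$.} The quotient $\cA/N_v\cA$ is the algebra attached to $F\cup\{v\}$. The cyclic module $N_v\cA$ is killed by $x_v$. It is also killed by the defining relations of the algebra attached to $E\setminus\{v\}$, because $N_v$ supplies the missing factors. By induction, it is spanned by products $N_v\wt(D')$. Such a product equals $\wt(D)$, where $D$ is obtained from $D'$ by inserting the zero line $v$.

\smallskip
\noindent\emph{Case 2: $F=E$.} If some line has no box, then its $N_v$ is $1$ and $\cA=0$. Otherwise there are consecutive elements $i<j$ of $E$ with $i$ a row and $j$ a column. The box $(i,j)$ is a corner of the diagram. Put
\[P(u)\coloneqq\prod_{i'\in B,\ i'<i}(u-x_{i'}),\qquad Q(u)\coloneqq\prod_{j'\notin B,\ j'>j}(x_{j'}-u),\]
and let $P\coloneqq P(x_j)$ and $Q\coloneqq Q(x_i)$. The relations $N_j=N_i=0$ read
\begin{equation}\label{eq:corner}
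(x_j-x_i)P=(x_j-x_i)Q=0.
\end{equation}
We claim that also
\begin{equation}\label{eq:key}
x_iPQ=0\quad\text{in }\cA.
\end{equation}

The polynomial $G(u)=uP(u)Q(u)$ has no constant term in $u$, so the power sum relations give $\sum_vm_vG(x_v)=0$. All terms with $v\ne i,j$ vanish. Indeed, $P(x_v)=0$ for a row $v<i$, and $Q(x_v)=0$ for a column $v>j$. For a row $v>j$, the relation $N_v$ divides $Q(x_v)$. For a column $v<i$, the relation $N_v$ divides $P(x_v)$. By \eqref{eq:corner}, both $G(x_i)$ and $G(x_j)$ equal $x_iPQ$. Thus $(m_i+m_j)x_iPQ=0$, which proves \eqref{eq:key}.

It now suffices to span the following four modules.
\begin{enumerate}[label=(\alph*)]
\item $\cA/\langle P,Q\rangle$. This is the algebra obtained by swapping $i$ and $j$ in the order, which removes the corner box.
\item $P\cA/PQ\cA$. This cyclic module is killed by $x_j-x_i$ and by $Q$. After column $j$ is deleted, $Q$ is the new $N_i$, and $P$ supplies the missing factor of $N_{i'}$ for each row $i'<i$. So the module is a quotient of the algebra attached to $E\setminus\{j\}$, with $m_i$ replaced by $m_i+m_j$.
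\item $Q\cA/PQ\cA$. In the same way, this is a quotient of the algebra attached to $E\setminus\{i\}$, with $m_j$ replaced by $m_i+m_j$.
\item $PQ\cA$. By \eqref{eq:corner} and \eqref{eq:key}, this module is killed by $x_i$ and $x_j$. The product $PQ$ supplies all missing factors, so the module is a quotient of the algebra attached to $E\setminus\{i,j\}$.
\end{enumerate}
By induction these modules are spanned by elements $\wt(D')$, $P\wt(D')$, $Q\wt(D')$ and $PQ\wt(D')$, respectively, where $D'$ is a Le-diagram of the smaller shape with no zero line. Extend $D'$ to a filling $D$ of $\lambda(B)$ by putting a $1$ in the corner and a $0$ in every other new box. A new $0$ in column $j$ has no $1$ above it, and a new $0$ in row $i$ has no $1$ to its left. No box lies below or to the right of the corner. Hence $D$ is a Le-diagram with no zero line, and in each case the spanning element is $\wt(D)$.
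\end{proof}

Let $D\in\LeD_{n,k}$ have row set $B$. We say that a homogeneous class $\zeta_D\in H$ is \emph{adapted} to $D$ if
\[\zeta_D|_{B'}=0\ \text{ unless }B'\ge B,\qquad\zeta_D|_B=\nu_B\wt(D).\]
Such a class has degree $\codim D$. One example is $\chi_B\wt(D)$. From now on, fix any choice of adapted classes.

\begin{proposition}\label{prop:span}
If $(c,\sss)$ is admissible, then the classes $\zeta_D$ with $D\in\LeD^{S,S'}_{n,k}$ span $A^{S,S'}_{n,k}(c,\sss)$.
\end{proposition}
\begin{proof}
Let $I\subseteq H$ be the defining ideal. Choose a linear extension $\prec$ of the order on $k$-subsets, and let $H_B$ be the ideal of classes that vanish at all $B'\prec B$. By \eqref{eq:triangular}, the map $g\mapsto g|_B/\nu_B$ sends $H_B$ onto $\QQ[\xxx_n]$, and its kernel is the next term of the filtration. Let $J_B$ be the image of $I\cap H_B$. The class $\zeta_D$ maps to $\wt(D)$, so it suffices to show that $J_B$ contains the relations of Lemma~\ref{lem:local} for
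\[E=[n],\qquad F=(S\setminus B)\cup(S'\cap B),\qquad m_v=\begin{cases}s_v+c,&v\in B,\\ s_v,&v\notin B.\end{cases}\]
These weights satisfy the hypothesis of that lemma by admissibility.

The class $\pi_r\chi_B$ maps to $\sum_vm_vx_v^r$.

Let $j\notin B$. The ring $H_{[n]\setminus\{j\},k}$ is generated by the variables and the symmetric functions of $z$. Hence its Schubert class indexed by $B$ lifts to a class $g\in H$ with the same restrictions at all $B'\not\ni j$. Then $L_jg$ vanishes unless $B'\ge B$, and
\[(L_jg)|_B=\prod_{i\in B}(x_j-x_i)\cdot\frac{\nu_B}{\prod_{i\in B,\ i>j}(x_j-x_i)}=\nu_BN_j.\]
So $x_jN_j\in J_B$, and $N_j\in J_B$ if $j\in S$.

Let $i\in B$. Using the symmetric functions of $w$, lift the Schubert class of $B\setminus\{i\}$ in $H_{[n]\setminus\{i\},k-1}$ to a class $g\in H$ with the corresponding restrictions at all $B'\ni i$. Then $C_ig$ vanishes unless $B'\ge B$, and $(C_ig)|_B=\pm\nu_BN_i$. So $x_iN_i\in J_B$, and $N_i\in J_B$ if $i\in S'$.
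\end{proof}

\section{Canonical forms and harmonic polynomials}\label{sec:forms}

In this section $k\ge1$ and $c=1$. For a matroid $M$ of rank $k$ on $[n]$ and $\xi\in\RR^n_{\ge0}$, let $h_M(\xi)$ be the largest weight $\sum_{i\in B}\xi_i$ of a basis $B$. On the chamber $\xi_{\sigma(1)}>\dots>\xi_{\sigma(n)}>0$ the maximum is attained by $B_\sigma(M)$.

For $g\in H$, put $g_M(\xi)\coloneqq g|_B(\xi)$, where $B$ is a basis of largest weight. All such bases have the same multiset of weights. Hence $g_M$ is a well-defined continuous function, and it is polynomial on each chamber. When all $s_i$ are positive, define
\begin{equation}\label{eq:pairing}
\langle M,g\rangle_\sss\coloneqq\int_{\RR^n_{>0}}g_M(\xi)\,e^{-\eta(\xi)}\,d\xi,\qquad\eta(\xi)\coloneqq h_M(\xi)+\sum_is_i\xi_i.
\end{equation}

\begin{lemma}\label{lem:laplace}
The integral \eqref{eq:pairing} is a rational function of $\sss$ with poles only along the hyperplanes $\rk_M(K)+s(K)=0$, for $K\ne\varnothing$. It extends linearly from matroids to $\Val_{n,k}$, and
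\begin{equation}\label{eq:moments}
\langle M,g\rangle_\sss=g(-\partial/\partial s_1,\dots,-\partial/\partial s_n)\,\Omega_M(\sss)\qquad(g\in\QQ[\xxx_n]).
\end{equation}
The map $\gamma\mapsto\Omega_\gamma$ is injective on $\Val_{n,k}$.
\end{lemma}
\begin{proof}
On the chamber of $\sigma$, write $\xi=\sum_jt_j\one_{\sigma[j]}$ with $t_j>0$, where $\one_K$ is the indicator vector of $K$. This change of variables is unimodular, and $\eta=\sum_jt_j(\rk_M\sigma[j]+s(\sigma[j]))$. This proves the first assertion and shows that $\langle M,1\rangle_\sss=\Omega_M(\sss)$. Differentiation gives \eqref{eq:moments}. The integrand on this chamber depends only on $B_\sigma(M)$, so the pairing extends to $\Val_{n,k}$ by \ref{V1}.

Suppose that $\sum c_M\Omega_M=0$. Uniqueness of Laplace transforms gives $\sum c_Me^{-h_M}=0$ on the orthant. The functions $\exp(-\sum_{i\in B}\xi_i)$ are linearly independent on each chamber. So $\sum c_MM=0$ by \ref{V1}.
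\end{proof}

From now on $\langle M,g\rangle_\sss$ denotes this rational function. It is defined at every regular point, and also at $\sss=0$ when $M$ is loopless.

For $r\ge1$, define $\theta_r$ by $(\theta_rg)|_B=\sum_ix_i^r\,\partial_{x_i}(g|_B)$. It is a derivation that sends power sums of $z$ to multiples of power sums of $z$. Hence it preserves $H$. It raises degrees by $r-1$.

In parts (b) and (c) below, the differential operators act on polynomials in independent variables, and the result is then mapped to $H$. The operators $(1\pm\partial)^{-1}$ are geometric series, which terminate on polynomials.

\begin{lemma}\label{lem:parts}
For every matroid $M$ of rank $k$ on $[n]$, the following elements of $H$ pair to zero with $M$, identically in $\sss$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\pi_rg-\theta_rg-r\big(\sum_ix_i^{r-1}\big)g$, for $g\in H$ and $r\ge1$.
\item $(s_i-\partial_{x_i})\prod_{a=1}^k(1-\partial_{z_a})^{-1}G$, for $G(x,z)$ symmetric in $z$ and divisible by $x_i\prod_a(x_i-z_a)$.
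\item $(1+s_i-\partial_{x_i})\prod_{b=1}^{n-k}(1+\partial_{w_b})^{-1}G$, for $G(x,w)$ symmetric in $w$ and divisible by $x_i\prod_b(x_i-w_b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are identities of rational functions, so we may assume that all $s_i$ are positive. Suppose that $\Phi$ is continuous on the orthant and vanishes on the face $\xi_i=0$, and that on each chamber it is a polynomial times $e^{-\eta}$. Then $\int\partial\Phi/\partial\xi_i\,d\xi=0$.

(a) Apply this to $\Phi=\xi_i^rg_Me^{-\eta}$ and sum over $i$. On each chamber, $\sum_i\xi_i^r\,\partial\eta/\partial\xi_i=(\pi_r)_M$, which gives the claim.

(b) Put $\widetilde G=\prod_a(1-\partial_{z_a})^{-1}G$. It is symmetric in $z$ and divisible by $x_i$, so we may take $\Phi=\widetilde G_Me^{-\eta}$. Consider a chamber with greedy basis $B$. There $z$ is the list $(\xi_v)_{v\in B}$, and $\eta=\sum_az_a+\sum_vs_v\xi_v$. If $i\notin B$, then
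\begin{equation}\label{eq:derivative}
\frac{\partial\Phi}{\partial\xi_i}=\big((\partial_{x_i}-s_i)\widetilde G\big)_M\,e^{-\eta}.
\end{equation}
If $i\in B$, we may assume that $z_1=\xi_i$. The chain rule then adds to \eqref{eq:derivative} the value of $(\partial_{z_1}-1)\widetilde G$, multiplied by $e^{-\eta}$. But
\[(1-\partial_{z_1})\widetilde G=\prod_{a\ge2}(1-\partial_{z_a})^{-1}G\]
is divisible by $x_i-z_1$, so this extra term is zero. Thus \eqref{eq:derivative} holds on every chamber, and integration proves (b).

(c) Put $\widetilde G=\prod_b(1+\partial_{w_b})^{-1}G$ and $\Phi=\widetilde G_Me^{-\eta}$. Now $w$ is the list $(\xi_v)_{v\notin B}$, and $\eta=\sum_v(1+s_v)\xi_v-\sum_bw_b$. If $i\in B$, then $\partial\Phi/\partial\xi_i=((\partial_{x_i}-1-s_i)\widetilde G)_Me^{-\eta}$. If $i\notin B$, say $w_1=\xi_i$, then the extra term comes from $(\partial_{w_1}+1)\widetilde G$. This polynomial is divisible by $x_i-w_1$, and we finish as in (b).
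\end{proof}

We treat two settings together.
\begin{enumerate}[label=(\Roman*)]
\item $\sss$ is regular, $V=\Val_{n,k}$ and $S=\varnothing$.
\item $\sss=0$, $V=\Val^\circ_{n,k}$ and $S=[n]$.
\end{enumerate}

\begin{theorem}\label{thm:duality}
In both settings, put $A=A^{S,\varnothing}_{n,k}(1,\sss)$. For each $d$, the pairing $\langle\ ,\ \rangle_\sss$ induces a perfect pairing
\[\gr^d_\sss V\times A_d\longrightarrow\QQ.\]
The classes $\zeta_D$ with $D\in\LeD^{S,\varnothing}_{n,k}$ form a basis of $A$.
\end{theorem}
\begin{proof}
Let $\gamma\in\Fil^d_\sss V$ and put $\Lambda=\langle\gamma,\,\cdot\,\rangle_\sss$. Let $\mathfrak p\subseteq H$ be the ideal generated by the $\pi_r$. The ring $H$ is generated by the $x_i$ and the power sums of $z$. Since $c=1$, it follows that
\begin{equation}\label{eq:generate}
H_e=\QQ[\xxx_n]_e+\mathfrak p_e\qquad\text{for all }e.
\end{equation}
By Lemma~\ref{lem:parts}(a), if $\Lambda$ kills $H_{e-1}$ then it kills $\mathfrak p_e$. By \eqref{eq:moments}, it kills $\QQ[\xxx_n]_e$ for $e<d$. Induction on $e$ shows that $\Lambda$ kills $H_e$ for all $e<d$, and that it kills $\mathfrak p_d$.

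Consequently, if an element listed in Lemma~\ref{lem:parts} has degree at most $d$, then $\Lambda$ kills its component of degree $d$. Take $G$ homogeneous of degree $d$ in part (c). Since $1+s_i\ne0$, we find that $\Lambda$ kills the degree $d$ part of $\langle x_iC_i\rangle$. In setting (I) we have $s_i\ne0$, and part (b) gives the same conclusion for $\langle x_iL_i\rangle$.

In setting (II) we have $s_i=0$. We apply part (b) to $G=x^{\mathbf a}x_i\prod_a(x_i-z_a)$, where the monomial $x^{\mathbf a}=\prod_vx_v^{a_v}$ has degree $d-k$. The resulting element has degree at most $d$, and its component of degree $d$ is $-\partial_{x_i}G$. Modulo $\mathfrak p$, all symmetric polynomials in $z$ of positive degree vanish, so
\[\partial_{x_i}G\equiv(k+1+a_i)\,x_i^kx^{\mathbf a}\equiv(k+1+a_i)\,L_ix^{\mathbf a}.\]
Together with \eqref{eq:generate}, this shows that $\Lambda$ kills the degree $d$ part of $\langle L_i\rangle$.

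In both settings, $\Lambda|_{H_d}$ therefore factors through $A_d$. It is zero exactly when $\gamma\in\Fil^{d+1}_\sss V$. We obtain injections $\gr^d_\sss V\hookrightarrow(A_d)^*$. By Lemma~\ref{lem:laplace}, every nonzero $\gamma$ has finite order of vanishing. Proposition~\ref{prop:span} and \eqref{eq:count} now give
\[\dim V=\sum_d\dim\gr^d_\sss V\le\dim A\le|\LeD^{S,\varnothing}_{n,k}|\le\dim V.\]
So all the injections are isomorphisms, and the spanning set is a basis.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:positroid} and~\ref{main:harmonic}]
In setting (I), Theorem~\ref{thm:duality} shows that $\dim\gr^d_\sss\Val_{n,k}$ is the number of Le-diagrams of codimension $d$. This is Theorem~\ref{main:positroid}.

In setting (II) we have $A=R_{n,k,n-k+1}$ by Lemma~\ref{lem:identify}. Let $\gamma\in\Fil^d_0$, and let $\varphi$ be the Taylor term of degree $d$ of $\Omega_\gamma$. By \eqref{eq:moments}, $\langle\gamma,g\rangle_0=(-1)^dg(\partial)\varphi$ for $g\in\QQ[\xxx_n]_d$. A form of degree $d$ is harmonic exactly when it is killed by the degree $d$ part of the ideal. So the perfect pairing says that $\gamma\mapsto\varphi$ identifies $\gr^d_0\Val^\circ_{n,k}$ with the degree $d$ part of $I_{n,k,n-k+1}^\perp$. The map is equivariant by Definition~\ref{def:Omega}.
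\end{proof}

\begin{corollary}
In both settings, the functions $M\mapsto\langle M,\zeta_D\rangle_\sss$ with $D\in\LeD^{S,\varnothing}_{n,k}$ form a basis of $V^*$. An element $\gamma\in V$ is determined by the Taylor expansion of $\Omega_\gamma$ at $\sss$ through order $k(n-k)$ in setting \textup{(I)}, and through order $(k-1)(n-k)$ in setting \textup{(II)}. These orders are sharp.
\end{corollary}
\begin{proof}
In a basis of $V$ compatible with the filtration, the matrix of these functions is block triangular. Its diagonal blocks are the perfect pairings of Theorem~\ref{thm:duality}. The two stated orders are the largest values of $\codim D$. Indeed, a diagram may have no $1$'s in setting (I), and the least possible number of $1$'s in setting (II) is $n-k$.
\end{proof}

\begin{example}
The loopless matroids of rank $2$ on $[3]$ are the uniform matroid $M_0$ and the matroids $M_i$ in which $i$ is a coloop, for $i=1,2,3$. With $e=s_1+s_2+s_3$,
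\[\Omega_{M_0}=\tfrac32-\tfrac74e+\cdots,\qquad\Omega_{M_i}=2-3e+s_i+\cdots.\]
The lowest terms $s_i-\frac23e$ of $\Omega_{M_i}-\frac43\Omega_{M_0}$ span all linear forms. So $\gr_0\Val^\circ_{3,2}$ has Hilbert series $1+3q$, as does $R_{3,2,2}$.
\end{example}

\section{A basis for the whole family}\label{sec:basis}

\begin{theorem}\label{thm:basis}
For every admissible $(c,\sss)$ and all $S,S'\subseteq[n]$, the classes $\zeta_D$ with $D\in\LeD^{S,S'}_{n,k}$ form a basis of $A^{S,S'}_{n,k}(c,\sss)$.
\end{theorem}
\begin{proof}
For $k=0$ we have $L_i=1$ and $C_i=0$, and the statement is immediate. Let $k\ge1$. By Proposition~\ref{prop:span}, it suffices to show that $\dim A^{S,S'}_{n,k}(c,\sss)\ge|\LeD^{S,S'}_{n,k}|$. We use induction on $|S|+|S'|$.

Let $S=S'=\varnothing$. The dimension of each graded piece is the corank of a matrix whose entries are polynomial in $(c,\sss)$. It is therefore smallest at generic parameters. Theorem~\ref{thm:duality} computes it on the nonzero multiples of the points $(1,\sss)$ with $\sss$ regular, and these are Zariski dense. This gives the inequality.

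Now assume the theorem for $A=A^{S,S'}_{n,k}(c,\sss)$, and let $v\notin S'$. Then $A/C_vA=A^{S,S'\cup\{v\}}_{n,k}(c,\sss)$. We show that $\dim C_vA$ is at most the number of diagrams in $\LeD^{S,S'}_{n,k}$ in which $v$ is a zero row. This gives the inequality for $(S,S'\cup\{v\})$.

Let $H'=H_{[n]\setminus\{v\},k-1}$, and mark its distinguished elements by primes. Restriction to the sets $B\ni v$ maps $H$ onto $H'[x_v]$, and its kernel annihilates $C_v$. Setting $x_v=0$ then gives a surjection $\phi:H\to H'$. Since $x_vC_v=0$ in $A$, the ideal $C_vA$ is a cyclic $H'$-module. We have $\phi(\pi_r)=\pi'_r$ and $\phi(C_i)=C'_i$ for $i\ne v$.

To handle $L'_i$, write $Z[x_i,x_v]=(Z(x_i)-Z(x_v))/(x_i-x_v)\in H$ for the divided difference, and similarly for $W$. Then $\phi(Z[x_i,x_v])=L'_i$. The Leibniz rule for divided differences, applied to \eqref{eq:ZW}, gives
\begin{equation}\label{eq:leibniz}
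C_v\,Z[x_i,x_v]=-L_i\,W[x_i,x_v].
\end{equation}
Hence $x_iL'_i$ kills $C_vA$, and so does $L'_i$ when $i\in S$. Thus $C_vA$ is a quotient of the algebra of our family with ground set $[n]\setminus\{v\}$, rank $k-1$, and sets $S\setminus\{v\}$ and $S'$. The restricted parameters are admissible. Proposition~\ref{prop:span} bounds the dimension of this algebra by a number of Le-diagrams. Inserting the zero row $v$ matches these with the diagrams that we wished to count.

Enlarging $S$ by an element $v$ is symmetric. We restrict to the sets $B\not\ni v$, use $H'=H_{[n]\setminus\{v\},k}$, and apply \eqref{eq:leibniz} with $i$ and $v$ exchanged. This bounds $\dim L_vA$ by the number of diagrams in which $v$ is a zero column. If $k=n$, then $L_v=0$ and there is nothing to prove.
\end{proof}

\begin{corollary}\label{cor:flat}
The algebras $A^{\varnothing,\varnothing}_{n,k}(c,s\one)$ form a flat family of graded $\symm_n$-algebras over the admissible locus in the $(c,s)$-plane. They are all isomorphic as graded $\symm_n$-modules.
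\end{corollary}
\begin{proof}
The ideals are $\symm_n$-stable. By Theorem~\ref{thm:basis}, the dimension of each graded piece is constant on the admissible locus. The proofs of Section~\ref{sec:span} and the semicontinuity argument above apply over any field of characteristic zero, so this holds at all points of that locus and gives flatness. The multiplicity of each irreducible representation in each degree is at least its generic value. Since the total dimension is constant, it equals that value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:theta}]
The identifications of \cite{Hampe,EHL} are defined by Bergman fans and augmented Bergman fans, so they are $\symm_n$-equivariant. We use them to transport our filtrations. Recall that rational representations of $\symm_n$ are self-dual.

Part (1) follows from Theorem~\ref{main:harmonic} and from Zhu's formula \cite[Theorem~1.7]{Zhu},
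\[\grFrob(R_{a+b-1,a,b};q)=\rev_q\Big(\omega\big((\Theta_{e_{a-1}}\Theta_{e_{b-1}}\nabla e_1)|_{t=0}\big)\Big),\]
applied with $a=k$ and $b=n-k+1$. For part (2), the pairing of Theorem~\ref{thm:duality} is equivariant when $\sss=s\one$. So $\gr_\sss\Val_{n,k}$ is dual to $A^{\varnothing,\varnothing}_{n,k}(1,s\one)$. Now apply Corollary~\ref{cor:flat} and Lemma~\ref{lem:identify}.
\end{proof}

\section{A basis of cycles for the Chow ring}\label{sec:chow}

\begin{proof}[Proof of Theorem~\ref{main:chow}]
Let $\mathcal M$ be the variety of $k\times n$ matrices with nonzero columns in which any $n-1$ columns have rank $k$. Taking the lines spanned by the columns makes $\mathcal M$ a $T$-torsor over $U_{n,k}$. Taking row spans makes it a $\mathrm{GL}_k$-torsor over the open set $\Gr^\circ\subseteq\Gr(k,n)$ of subspaces with no loops and no coloops. Flat pullback gives a ring homomorphism
\[\psi:H\longrightarrow CH^*_T(\mathcal M)_\QQ=CH^*_\QQ(U_{n,k}).\]
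The rows of the matrix trivialize the tautological subbundle equivariantly, so $\psi$ sends $Z(u)$ to $u^k$. It sends $x_i$ to $\pm c_1(\mathcal L_i)$, with a sign that does not depend on $i$. By \eqref{eq:zhu-chow} and Lemma~\ref{lem:identify}, $\psi$ is the quotient map $H\to A^{[n],[n]}_{n,k}(1,0)$, up to a sign in each degree.

Let $D\in\LeD^{[n],[n]}_{n,k}$ have row set $B$. In the Schubert cell of $B$, consider the linear subspace on which the coordinates at the $0$'s of $D$ vanish. Let $Y_D\subseteq\Gr(k,n)$ be its closure. It is irreducible, $T$-stable, and of codimension $\codim D$. It lies in the Schubert variety of $B$. In the standard affine chart around the fixed point $B$, it is a coordinate subspace with normal Euler class $\nu_B\wt(D)$. Hence its equivariant class is adapted to $D$.

Since $D$ has no zero line, the general point of $Y_D$ has no loop and no coloop. So $Y_D$ meets $\Gr^\circ$. The preimage of $Y_D$ in $\mathcal M$ is therefore reduced and irreducible, of codimension $\codim D$. It is also the preimage of $\Gamma_D$, because column $j$ of an echelon matrix expresses the $j$-th vector in terms of the vectors indexed by $B$. Thus $\Gamma_D$ is irreducible of codimension $\codim D$, and $\psi([Y_D])=[\Gamma_D]$.

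These classes form a basis by Theorem~\ref{thm:basis}. The positroid stratum indexed by $D$ also has codimension $\codim D$ in $U_{n,k}$ \cite[Proposition~8.3]{Zhu}.
\end{proof}

\begin{example}
In $U_{4,2}$, let $\Delta_{ij}$ be the divisor $\ell_i=\ell_j$. It has class $-(x_i+x_j)$. The four positroid divisors satisfy $[\Delta_{12}]+[\Delta_{34}]=[\Delta_{23}]+[\Delta_{14}]$, so they are dependent. The seven cycles $\Gamma_D$ are
\[U_{4,2};\qquad\Delta_{12},\ \Delta_{23},\ \Delta_{14},\ \Delta_{24};\qquad\Delta_{12}\cap\Delta_{34},\ \Delta_{23}\cap\Delta_{14}.\]
The only change is that $\Delta_{24}$ replaces $\Delta_{34}$. In the open Schubert cell, with coordinates $a_{ij}$, this replaces the quadric $a_{13}a_{24}-a_{14}a_{23}=0$ by the hyperplane $a_{14}=0$.
\end{example}

\begin{remark}
The classes $[\Gamma_D]$ are also a basis of $CH^*(U_{n,k})\otimes\ZZ[1/k!]$. The integral version of $\psi$ is surjective and kills all $\pi_r$, $L_i$ and $C_i$. The only divisions in Lemma~\ref{lem:local} and Proposition~\ref{prop:span} are by the numbers $m_i+m_j$. At $(c,\sss)=(1,0)$ these are integers between $1$ and $k$. So the classes span over $\ZZ[1/k!]$, and they are independent by Theorem~\ref{main:chow}.
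\end{remark}

\section{Connection with the juggling variety}\label{sec:juggling}

Let $X=X(k,n)$. We use rational cohomology with degrees halved, and we need two known facts.

First, $X$ has a $T$-stable affine paving with one cell of dimension $\ell(f)$ for each $f\in\Bound(k,n)$. Its fixed points are the Grassmann necklaces, that is, the tuples $(I_i)_{i\in\ZZ/n}$ of $k$-subsets with $I_i\setminus\{i\}\subseteq I_{i+1}$ \cite{FLP}. Hence $H^*_T(X)$ is a free $\QQ[\xxx_n]$-module, it embeds in the cohomology of the fixed points, and $H^*_T(X)/\langle x_1,\dots,x_n\rangle=H^*(X)$.

Second, $X$ is the special fibre of a local model. It embeds in the affine flag variety of $\mathrm{GL}_n$ as a union of Schubert varieties, and the bundles $V_i$ are the universal lattices modulo fixed lattices \cite{Goertz}. The rational cohomology of a component of the affine flag variety is generated by the Chern classes of the universal lattices. This follows from Bott's description of $H^*(\Omega SU(n))$ \cite{Bott} and the Leray--Hirsch theorem. Restriction to a union of Schubert varieties is surjective. By Nakayama's lemma, $H^*_T(X)$ is therefore generated over $\QQ[\xxx_n]$ by the Chern classes of the $V_i$.

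\begin{proof}[Proof of Theorem~\ref{main:juggling}]
Take $A=A^{\varnothing,\varnothing}_{n,k}(0,\one)$. Part (2) follows from Corollary~\ref{cor:flat} and Lemma~\ref{lem:identify}, using the line $(c,s)=(1-\tau,\tau)$.

For part (1), let $Z_i(u),W_i(u)\in H^*_T(X)[u]$ be the pullbacks of $Z(u),W(u)$ along the map $V_i:X\to\Gr(k,n)$. Put
\[y_i\coloneqq x_i+c_1^T(V_{i+1})-c_1^T(V_i).\]
At a fixed point, $y_i=x_i$ if $i\notin I_i$. If instead $I_{i+1}=(I_i\setminus\{i\})\cup\{j\}$ with $i\in I_i$, then $y_i=x_j$. Checking at the fixed points gives
\begin{equation}\label{eq:necklace}
Z_{i+1}(u)(u-x_i)=Z_i(u)(u-y_i),\qquad W_{i+1}(u)(u-y_i)=W_i(u)(u-x_i).
\end{equation}
Multiplying the first identity over all $i$ shows that the $y_i$ restrict to a permutation of the $x_i$ at each fixed point. From this, and by setting $u=x_i$ in \eqref{eq:necklace}, we obtain
\begin{equation}\label{eq:three}
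\sum_ix_i^r=\sum_iy_i^r,\qquad(x_i-y_i)Z_i(x_i)=0,\qquad(x_i-y_i)W_{i+1}(x_i)=0.
\end{equation}

Let $\tau$ be a variable of degree zero. Let $\cB$ be the quotient of
\[H^*_T(X)[\tau]\big/\langle x_i-\tau y_i:i\in[n]\rangle\]
by its $\QQ[\tau]$-torsion. Each graded piece of $\cB$ is a finitely generated free $\QQ[\tau]$-module, so all fibres have the same Hilbert series.

We compute this series over $\QQ(\tau)$. The spectrum of $H^*_T(X)$ is covered by one affine space for each fixed point. On each of these spaces $y$ is a permutation of $x$, so the equations $x=\tau y$ force $x=0$. Hence the elements $x_i-\tau y_i$ form a homogeneous system of parameters. The ring $H^*_T(X)$ is free over $\QQ[\xxx_n]$, so it is Cohen--Macaulay and these elements form a regular sequence. The common Hilbert series is therefore
\[(1-q)^n\,\Hilb(H^*_T(X);q)=\Hilb(H^*(X);q)=\sum_{f\in\Bound(k,n)}q^{\ell(f)}.\]
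The fibre at $\tau=0$ is a quotient of $H^*(X)$ with the same Hilbert series, so it equals $H^*(X)$.

Now substitute $x_i=\tau y_i$ in \eqref{eq:three}. Since $\cB$ is torsion-free, we may cancel the factors $\tau^r-1$ and $\tau-1$. Thus in $\cB$,
\[\sum_iy_i^r=0\quad(r\ge1),\qquad y_iZ_i(x_i)=0,\qquad y_iW_{i+1}(x_i)=0.\]
In the fibre at $\tau=1$ we have $y_i=x_i$. Monic polynomials are not zero divisors, so \eqref{eq:necklace} gives $Z_i=Z_1$ and $W_i=W_1$ for all $i$. Pullback along $V_1$ therefore maps $H$ onto this fibre. It kills $\sum_ix_i^r$, $x_iL_i$ and $x_iC_i$, which are the defining relations of $A$. By Theorem~\ref{thm:basis}, the fibre and $A$ have the same dimension, so they are isomorphic.
\end{proof}

\section{Future directions}\label{sec:future}

Theorem~\ref{thm:duality} describes the duals of two of the three families of algebras in terms of matroids. Our proof of Lemma~\ref{lem:parts}(c) needs the factor $x_i$ to remove a boundary term. For this reason it does not give a similar description of the dual of the Chow ring.

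\begin{problem}
Restrict to the span of the matroids with no loops and no coloops. Do the lowest Taylor terms of their canonical forms at the origin span $I_{n,k,n-k}^\perp$?
\end{problem}

Canonical forms and their filtrations also make sense for flag matroids. Lemma~\ref{lem:local}, however, depends on the corners of a Young diagram and has no evident analogue for general partial flag varieties.

\begin{problem}
Determine the vanishing filtration on the valuative group of flag matroids. Is it related to products of three or more Theta operators at $t=0$?
\end{problem}

\end{document}
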